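\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

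\title{Isomorphism and Subgroup Conjugacy in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two decision problems for finitely generated metabelian groups.
Group Isomorphism asks whether two given groups are isomorphic.
Subgroup Conjugacy asks whether two finitely generated subgroups of a given group are conjugate.
We prove that Group Isomorphism is decidable as soon as one of the two groups is abelian-by-cyclic, and that Subgroup Conjugacy is decidable in every finitely generated metabelian group.
The first result rests on an isomorphism test for arbitrary finitely presented modules over $\Z[X,X^{-1}]$.
The second rests on an algorithm that decides whether a module over a subring of a finitely generated commutative ring is generated by a product of powers of given units.
We also explain why the isomorphism test is limited to one variable.
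\end{abstract}

\section{Introduction}

\paragraph{Algorithmic problems in groups.}
Dehn's word, conjugacy and isomorphism problems are the traditional measure of how well a class of infinite groups is understood.
This paper concerns the third of them, and the version of the second for subgroups.
\begin{enumerate}[(i)]
\item \emph{(Group Isomorphism)} Given two groups, decide whether they are isomorphic.
\item \emph{(Subgroup Conjugacy)} Given a group $G$ and finite generating sets of two subgroups $H,K$, decide whether $gHg^{-1}=K$ for some $g\in G$.
\end{enumerate}
For polycyclic groups, the first problem was solved by Segal~\cite{Se} and the second by Grunewald and Segal~\cite{GS}.
For finitely presented solvable groups of derived length three, both are undecidable~\cite{BGS,Kh}.

\paragraph{Metabelian and abelian-by-cyclic groups.}
A group is \emph{metabelian} if its derived subgroup is abelian.
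It is \emph{abelian-by-cyclic} if it has an abelian normal subgroup with cyclic quotient.
The second class is contained in the first, and includes the Baumslag--Solitar groups $\mathsf{BS}(1,n)$, the lamplighter groups $(\Z/n\Z)\wr\Z$ and the group $\Z\wr\Z$.

Since the work of Hall~\cite{Ha}, finitely generated metabelian groups have been studied through modules over commutative rings.
Romanovskii~\cite{Ro} decided membership in subgroups, and Noskov~\cite{No} decided conjugacy of elements.
Baumslag, Cannonito and Robinson~\cite{BCR} developed these methods into a general algorithmic theory.
Dong~\cite{D23,D24} decided intersection problems for subgroups and cosets in abelian-by-cyclic groups.
The reduction in~\cite{D23} is to \emph{Shifted Monomial Membership}, which asks whether an ideal of $\Z[X,X^{-1}]$ contains $X^z-f$ for some $z\ne0$.
That paper also identifies what makes subgroups of general metabelian groups difficult: they give rise to modules over smaller rings than the ambient group does.

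Group Isomorphism is singled out as the major problem on finitely generated metabelian groups by Baumslag, Mikhailov and Orr~\cite{BMO}, and appears as Problem (M1) in~\cite{BMS}.
Groves and Miller~\cite{GM} solved it when one of the groups is free metabelian.
For abelian-by-cyclic groups it is essentially the isomorphism problem for $\Z[X,X^{-1}]$-modules.
Known cases of the latter include similarity of integer matrices~\cite{Gr,BHJ} and their shift equivalence~\cite{KR}.
These concern modules of finite rank as abelian groups, which excludes every group containing a lamplighter group or $\Z\wr\Z$.
Finite quotients do not suffice to tell such groups apart (Example~\ref{ex:genus}).

For Subgroup Conjugacy, there is an easy case in which both subgroups meet the derived subgroup in normal subgroups of $G$.
The problem then becomes conjugacy of tuples in a quotient, which is within the scope of~\cite{No,BCR}.
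We know of no earlier solution in general.

In this paper we decide Group Isomorphism whenever one of two metabelian groups is abelian-by-cyclic, and Subgroup Conjugacy in all finitely generated metabelian groups.
Shifted Monomial Membership compares two \emph{elements} of a module up to a monomial.
Here we have to compare two \emph{modules}: up to an arbitrary isomorphism for (i), and up to a monomial for (ii).

Several ingredients are classical.
The layers of Section~\ref{sec:iso} come from the structure theory of modules over normal domains~\cite[Ch.~VII, \S4]{Bo}.
Passing to a maximal order and then working modulo a conductor is the usual strategy for lattices, see~\cite{BHJ}.
The unit $u^{-1}\otimes u$ of Section~\ref{sec:mg} is a coboundary in Amitsur's complex~\cite{Am}.
We do not obtain complexity bounds, and our isomorphism test does not extend to pairs of arbitrary metabelian groups (Remark~\ref{rmk:rank}).

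\section{Preliminaries}

\paragraph{Effective commutative algebra.}
Rings are commutative with $1$.
A finitely generated ring is given as a quotient of a polynomial ring over $\Z$, and a finitely generated module is given by a presentation matrix.
Subrings, submodules and subgroups are given by finite sets of generators.

\begin{lemma}[{\cite[Section 2]{BCM}}]\label{lem:elim}
Let $\mO\to S$ be a given homomorphism of finitely generated rings, and let $v_1,\dots,v_k,v$ be elements of a finitely generated $S$-module.
One can compute generators of the $\mO$-module $\{(o_1,\dots,o_k)\in\mO^k \mid \sum o_iv_i=0\}$, and decide whether $v\in\sum\mO v_i$.
\end{lemma}

This is also a standard application of Gr\"obner bases over $\Z$ with an elimination order.
It yields presentations of finitely generated subrings and a membership test for them.
With $\mO=S$, it lets us compute kernels, cokernels, annihilators, $\Hom$ and $\Ext$, and list the elements of a module known to be finite.
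We use these consequences without comment.
An object that is known to exist, and whose defining property can be checked, is found by enumeration.

The next result is the multivariate form of Shifted Monomial Membership.

\begin{lemma}[{Noskov's Lemma~\cite{No}, see also~\cite{BCR}}]\label{lem:noskov}
Given units $u_1,\dots,u_k$ of a finitely generated ring, one can compute generators of the lattice $\{z\in\Z^k\mid u_1^{z_1}\cdots u_k^{z_k}=1\}$.
\end{lemma}

Consequently, for a homomorphism from a finitely generated abelian group to the unit group $S^\times$, one can compute the kernel and decide whether a given $\omega\in S$ lies in the image.
For the latter, test whether $\omega$ is a unit, and if so add it to the list of units.

By a \emph{valuation} of $S$ we mean a map $\nu\colon S\to\Z\cup\{\infty\}$ obtained by composing a ring homomorphism from $S$ to a global field with a discrete valuation of that field.
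The following lemma is proved in Appendix~\ref{app:proof}.

\begin{lemma}\label{lem:int}
Let $\mO\subseteq S$ be finitely generated rings and let $U\le S^\times$ be finitely generated.
One can decide whether the ring $\mO[U]$ is a finitely generated $\mO$-module.
If it is, one can compute module generators.
If it is not, one can compute a valuation $\nu$ of $S$ that is non-negative on $\mO$ and not identically zero on $U$.
\end{lemma}

\paragraph{The Laurent polynomial ring.}
Throughout, $R=\Z[X,X^{-1}]$.
This is a regular unique factorization domain of dimension two.
Its prime ideals are $0$, the ideals $(\pi)$ with $\pi$ irreducible, and the maximal ideals, which have finite index.
We call the primes of the first two kinds \emph{small}.
For a small prime $\fq$, the localization $R_\fq$ is a field or a discrete valuation ring.
A finitely generated $R$-module that vanishes at every small prime is finite, and its annihilator has finite index.

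For irreducible $\pi$, let $D_\pi$ be the integral closure of $R/(\pi)$ in its field of fractions.
If $\pi$ is a prime number $p$, then $D_\pi=\F_p[X,X^{-1}]$.
Otherwise $R/(\pi)=\Z[\alpha,\alpha^{-1}]$ for a root $\alpha$ of $\pi$, and $D_\pi=\Z_\K[\alpha,\alpha^{-1}]$, where $\Z_\K$ is the ring of integers of $\K=\Q(\alpha)$.
As an $R$-module, $D_\pi$ is then generated by an integral basis of $\K$.
Multiplication by a common denominator identifies it with an ideal of $R/(\pi)$, so we can compute a presentation of it.

\begin{lemma}\label{lem:dedekind}
Let $D$ be $R$ or one of the rings $D_\pi$.
Every finitely generated projective $D$-module is a direct sum of projective modules of rank one, and one can decide whether two such modules are isomorphic.
One can also compute a finite set of generators of $D^\times$.
\end{lemma}
\begin{proof}
Over $R$ finitely generated projective modules are free~\cite{Sw}, and the same holds over the principal ideal domain $\F_p[X,X^{-1}]$.
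The units of these rings are the monomials with invertible coefficient.
In the remaining case, $D$ is the Dedekind ring of $\Sigma$-integers of $\K$, where $\Sigma$ is the finite set of primes at which $\alpha$ has non-zero valuation.
By Steinitz's theorem, a projective module is a direct sum of ideals, and is determined by its rank and the class of their product.
This class, the class group of $D$ and the group $D^\times$ are computable~\cite[Ch.~1 and \S7.4]{Co}.
\end{proof}

\paragraph{Metabelian groups.}
A finitely generated metabelian group $G$ is given by finitely many generators and relators, the metabelian law being understood.
Every such group has a presentation of this kind~\cite{Ha}.
Put $[g,h]=ghg^{-1}h^{-1}$, $A=[G,G]$ and $Q=G/A$, and let $\bar g$ be the image of $g$ in $Q$.
We write $A$ additively.
It is a $\Z Q$-module under $\bar g\cdot a=gag^{-1}$.
The word problem of $G$ is decidable, and a finite presentation of this module can be computed~\cite{BCR}.

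\begin{lemma}[cf.~\cite{Ro,D23}]\label{lem:sub}
Let $H=\langle h_1,\dots,h_r\rangle\le G$ have image $Q_0$ in $Q$.
Then $H\cap A$ is a finitely generated $\Z Q_0$-module, and generators can be computed.
\end{lemma}
\begin{proof}
Compute a finite presentation of the abelian group $Q_0$ on the generators $\bar h_i$.
Evaluate its relators, including the commutators, at the $h_i$.
The resulting elements generate $H\cap A$ as a normal subgroup of $H$, and $H$ acts on $A$ through $Q_0$.
\end{proof}

For an $R$-module $\mA$, the group $\mA\rtimes\Z$ has multiplication $(a,z)(a',z')=(a+X^za',z+z')$.
A finitely generated abelian-by-cyclic group is either virtually abelian, hence polycyclic, or of this form with $\mA$ finitely generated.
The input format $\mA\rtimes\Z$ used in~\cite{D23} is covered by ours.
Take generators $t,a_1,\dots,a_k$, and as relators take those of the module together with all $[a_i,a_j]$ and $[a_i,[t,a_j]]$.
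In a metabelian group, these commutator relators make the normal closure of the $a_i$ abelian.

\section{Main results and overview}

\begin{theorem}\label{thm:iso}
There is an algorithm that takes two finitely generated metabelian groups, at least one of which is abelian-by-cyclic, and decides whether they are isomorphic.
\end{theorem}

\begin{theorem}\label{thm:conj}
There is an algorithm that takes a finitely generated metabelian group and two finitely generated subgroups, and decides whether the subgroups are conjugate.
\end{theorem}

In Section~\ref{sec:red} we reduce these theorems to the following two problems, respectively.

\begin{defn}
\emph{Module Isomorphism} asks whether two given finitely generated $R$-modules are isomorphic.

\emph{Monomial Generation} takes a finitely generated ring $S$, a finitely generated subring $\mO$, a finitely generated subgroup $U\le S^\times$ and a finitely generated $\mO$-submodule $I\subseteq S$.
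It asks whether $I=u\mO$ for some $u\in U$.
\end{defn}

\begin{theorem}\label{thm:mod}
Module Isomorphism is decidable.
\end{theorem}

\begin{theorem}\label{thm:mg}
Monomial Generation is decidable.
\end{theorem}

Theorem~\ref{thm:mod} applies, for instance, to the one-variable Alexander modules of knots and links.
We prove it in Section~\ref{sec:iso} without classifying modules.
We attach to a module finitely many projective modules, its \emph{layers}.
Because $R$ has dimension two, the maps between layers that come from actual homomorphisms form a subgroup of finite index.
This leaves finitely many congruence conditions, each of which is decided by a determinant.

Theorem~\ref{thm:mg} is proved in Section~\ref{sec:mg} by repeatedly simplifying the instance.
Valuations reduce it to the case where $S$ is a finite extension of $\mO$.
After that we either factor out the conductor, or apply Noskov's Lemma in $S\otimes_\mO S$.
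Appendix~\ref{app:alg} summarizes both procedures.

\section{Reduction to problems on modules}\label{sec:red}

\subsection{Group Isomorphism}

\begin{lemma}\label{lem:cent}
Let $\mA$ be a finitely generated $R$-module.
If $G=\mA\rtimes\Z$ is not polycyclic, then $\mA$ is the centralizer of $[G,G]$.
\end{lemma}
\begin{proof}
We have $(X-1)\mA\subseteq[G,G]\subseteq\mA$, so $\mA$ centralizes $[G,G]$.
If some $(a,z)$ with $z\neq0$ does too, then $(X^z-1)(X-1)\mA=0$.
In that case $\mA$ is a finitely generated abelian group and $G$ is polycyclic.
\end{proof}

\begin{prop}
Theorem~\ref{thm:mod} implies Theorem~\ref{thm:iso}.
\end{prop}
\begin{proof}
Let $G$ be either input group, with $A$ and $Q$ as above, and put $S=\Z Q/\Ann(A)$.

\emph{Polycyclic groups.}
The group $G$ is polycyclic if and only if $A$ is finitely generated as an abelian group.
Since $A$ is a faithful finitely generated $S$-module, this holds if and only if $S$ is finitely generated as an abelian group.
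Lemma~\ref{lem:int} decides this, with $\mO$ the image of $\Z$ and $U$ the image of $Q$.
If $G$ is polycyclic, Lemmas~\ref{lem:int} and~\ref{lem:elim} give a presentation of the abelian group $A$.
Adding the conjugation action and the lifted relators of $Q$ gives an ordinary finite presentation of $G$.
Isomorphism of polycyclic groups given in this way is decidable~\cite{Se}.
If exactly one input group is polycyclic, the answer is no.
So assume that neither is.

\emph{Recognizing abelian-by-cyclic groups.}
The centralizer $C$ of $A$ is the preimage of the kernel of $Q\to S^\times$, which we compute by Lemma~\ref{lem:noskov}.
Thus $C$ is generated by its central subgroup $A$ and finitely many known elements, and we can test whether it is abelian.
By Lemma~\ref{lem:cent}, $G$ is abelian-by-cyclic if and only if $C$ is abelian and $G/C\cong\Z$.
If one input group fails this test, the answer is no.

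\emph{Computing the module.}
Let $x_1,\dots,x_k$ be the generators of $G$, with images $n_1,\dots,n_k$ in $G/C=\Z$.
Choose a word $\tau$ such that $t=\tau(x_1,\dots,x_k)$ has image $1$.
In $R^k\rtimes\Z$, put $\tilde t=(0,1)$ and $\tilde x_i=(e_i,n_i)$, where $e_1,\dots,e_k$ is the standard basis.
Since $C$ is abelian, there is a homomorphism $R^k\rtimes\Z\to G$ with $\tilde t\mapsto t$ and $\tilde x_i\mapsto x_i$.
Evaluate the relators of $G$ at the $\tilde x_i$, and add the element $\tau(\tilde x_1,\dots,\tilde x_k)\tilde t^{-1}$.
All these elements lie in $R^k$ and in the kernel.
The quotient by the submodule they generate is metabelian, is generated by the $\tilde x_i$, and satisfies the relators of $G$, so it is $G$.
Hence they give a presentation of the $R$-module $C$, and $G=C\rtimes\Z$.

\emph{Comparing.}
We now have the two groups in the form $\mA_1\rtimes\Z$ and $\mA_2\rtimes\Z$.
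By Lemma~\ref{lem:cent}, an isomorphism maps $\mA_1$ onto $\mA_2$, and it induces $\pm1$ on $\Z$.
So the groups are isomorphic if and only if $\mA_1\cong\mA_2$ or $\mA_1\cong\mA_2^{\iota}$, where $\mA_2^\iota$ is $\mA_2$ with the actions of $X$ and $X^{-1}$ exchanged.
These are two instances of Module Isomorphism.
\end{proof}

\subsection{Subgroup Conjugacy}

Let $H=\langle h_1,\dots,h_r\rangle$ and $K$ be the given subgroups of $G$.
Conjugate subgroups have the same image in $Q$.
We check this, and call the common image $Q_0$.
Choose $k_i\in K$ with $\bar k_i=\bar h_i$.
By Lemma~\ref{lem:sub} we can compute the $\Z Q_0$-modules $M=H\cap A$ and $N=K\cap A$.
For $g\in G$, define elements of $A^r$ by
\[
c(g)=\big([g,k_i]\big)_{i=1}^r,\qquad e(g)=\big(gh_ig^{-1}k_i^{-1}\big)_{i=1}^r .
\]
Since $K$ is generated by $N$ and the $k_i$, we have
\begin{equation}\label{eq:conj}
gHg^{-1}=K\quad\Longleftrightarrow\quad \bar gM=N\ \text{ and }\ e(g)\in N^r .
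\end{equation}
We first merge the two conditions on the right.

\begin{lemma}\label{lem:merge}
One can compute a finitely generated $\Z Q$-module $V$ and finitely generated $\Z Q_0$-submodules $M^\sharp,N^\sharp\subseteq V$ such that $H$ and $K$ are conjugate if and only if $qM^\sharp=N^\sharp$ for some $q\in Q$.
\end{lemma}
\begin{proof}
Direct computation gives
\begin{equation}\label{eq:cocycle}
c(gg')=c(g)+\bar g\,c(g'),\qquad e(g)=\bar g\,e(1)+c(g).
\end{equation}
On $A$, the map $c$ is the module homomorphism $a\mapsto((1-\bar k_i)a)_i$.
Put $B=A^r/c(A)$, and let $G$ act on $W=B\oplus\Z$ by
\[
g\cdot(b,z)=(\bar gb+z\,c(g),\,z).
\]
The subgroup $A$ acts trivially, so $W$ is a $\Z Q$-module.
To present it, add to a presentation of $B$ the generator $w=(0,1)$ and the relations $(\bar x-1)w=c(x)$, for the generators $x$ of $G$.
Put $v=(e(1),1)\in W$, so that $\bar gv=(e(g),1)$ by~\eqref{eq:cocycle}.

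Let $\overline M,\overline N$ be the images of $M^r,N^r$ in $B$, and define
\[
V=A\oplus W,\qquad M^\sharp=M\oplus(\overline M+\Z v),\qquad N^\sharp=N\oplus(\overline N+\Z w).
\]
For $h\in H$, the element $\bar hv-v$ is the class of $([h,h_i])_i\in M^r$.
For $k\in K$, the element $\bar kw-w$ is the class of $c(k)\in N^r$.
Hence $M^\sharp$ and $N^\sharp$ are $\Z Q_0$-modules.

Comparing last coordinates, we see that $qM^\sharp=N^\sharp$ if and only if $qM=N$ and $qv-w\in\overline N$.
By~\eqref{eq:cocycle}, as $g$ runs through the preimages of $q$, the vector $e(g)$ runs through a full coset of $c(A)$.
So $qv-w\in\overline N$ if and only if $e(g)\in N^r$ for some preimage $g$ of $q$.
Now apply~\eqref{eq:conj}.
\end{proof}

\begin{prop}
Theorem~\ref{thm:mg} implies Theorem~\ref{thm:conj}.
\end{prop}
\begin{proof}
Let $S=\Z Q/\Ann_{\Z Q}(M^\sharp)$, let $U$ be the image of $Q$ in $S^\times$, and put
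\[
\mO=\{s\in S\mid sM^\sharp\subseteq M^\sharp\},\qquad I=\{s\in S\mid sM^\sharp\subseteq N^\sharp\}.
\]
Then $\mO$ is a subring of $S$ and $I$ is an $\mO$-module.
Let $\mathbf m\in V^\ell$ be a tuple of generators of the $\Z Q_0$-module $M^\sharp$.
The map $s\mapsto s\mathbf m$ identifies $S$ with $\Z Q\,\mathbf m$, and identifies $I$ with the kernel of
\[
(N^\sharp)^\ell\longrightarrow V^\ell/\Z Q\,\mathbf m .
\]
This kernel is a finitely generated $\Z Q_0$-module, and Lemma~\ref{lem:elim}, applied to $\Z Q_0\to\Z Q$, computes generators.
The same holds for $\mO$, which is therefore a finitely generated ring.

If $qM^\sharp=N^\sharp$, then $I=q\mO$ and $IM^\sharp=N^\sharp$.
Conversely, these two equalities give $N^\sharp=q\mO M^\sharp=qM^\sharp$.
The equality $IM^\sharp=N^\sharp$ does not involve $q$, and is decidable by Lemma~\ref{lem:elim}.
What remains is the instance $(S,\mO,U,I)$ of Monomial Generation.
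\end{proof}

\section{Deciding Module Isomorphism}\label{sec:iso}

In this section, $M$ and $N$ are arbitrary finitely generated $R$-modules.
We begin with an example of the arithmetic that an isomorphism test has to detect.

\begin{example}\label{ex:genus}
For $\lambda\in\{1,2\}$, let $M_\lambda$ have generators $a,b,c$ and relations
\[
(X-1)c=0,\qquad (X-1)a-7b=\lambda c .
\]
Its torsion submodule is $\Z c$, and the quotient is the ideal $\fm=(7,X-1)$.
The extension has class $\lambda$ in $\Ext^1_R(\fm,\Z c)\cong\Z/7\Z$.
The automorphisms of $\Z c$ and of $\fm$ are $\pm1$ and $\pm X^z$, and they change this class only by a sign.
So $M_1\not\cong M_2$.
The substitution $a\mapsto -X^{-1}a$ shows that $M_\lambda^\iota\cong M_\lambda$, so the groups $M_1\rtimes\Z$ and $M_2\rtimes\Z$ are not isomorphic either.
Yet the modules become isomorphic after inverting $2$, and also after inverting $7$.
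Hence $M_1/\fa M_1\cong M_2/\fa M_2$ for every ideal $\fa$ of finite index, and the two groups have the same finite quotients.
\end{example}

\subsection{Layers}

In each of the presentation matrices of $M$ and $N$, choose a non-zero minor of the largest possible size, or $1$ if the matrix is zero.
Let $\Delta$ be the product of the two minors.
Factor $\Delta$ and form the finite index set
\[
J=\{0\}\cup\{(\pi,i)\mid \pi\text{ irreducible},\ i\ge1,\ \pi^i\mid\Delta\},
\]
with $\pi$ taken up to units.
For a module $Y$, write $Y[\pi^i]=\{y\in Y\mid\pi^iy=0\}$.
Put $F_0(Y)=Y$ and $D_0=R$.
For $j=(\pi,i)$, put
\[
F_j(Y)=Y[\pi^i]\big/\big(Y[\pi^{i-1}]+\pi Y[\pi^{i+1}]\big),\qquad D_j=D_\pi .
\]

\begin{defn}
The \emph{layers} of $Y$ are the $D_j$-modules $L_j(Y)=\Hom_R(F_j(Y),D_j)$, for $j\in J$.
\end{defn}

Each $L_j$ is a computable, $R$-linear, contravariant functor on finitely generated modules.
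The layers are finitely generated projective $D_j$-modules.
Indeed, for $j\ne0$ they are torsion-free over a Dedekind domain.
The layer $L_0(Y)$ is the kernel of a map between free $R$-modules, and $R$ has global dimension two.
Since $D_j$ lies in the fraction field of the image of $R$, every $R$-linear map between torsion-free $D_j$-modules is $D_j$-linear.

The formation of layers commutes with localization, if we use $(D_j)_\fq$ in place of $D_j$ for modules over $R_\fq$.
Fix a small prime $\fq$.
Let $J_\fq$ consist of $0$ and the indices $(\pi,i)\in J$ with $\fq=(\pi)$.
Put $C_0=R_\fq$ and $C_{(\pi,i)}=R_\fq/(\pi^i)$.

\begin{lemma}\label{lem:local}
The modules $M_\fq$ and $N_\fq$ are direct sums of modules $C_j$ with $j\in J_\fq$.
For $j\in J_\fq$ we have $L_k(C_j)=0$ if $k\ne j$, and $L_j(C_j)\cong(D_j)_\fq$.
The ring $(D_j)_\fq$ is $R_\fq$ for $j=0$, and is its residue field for the other $j\in J_\fq$.
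\end{lemma}
\begin{proof}
The first claim is the Smith normal form over $R_\fq$, since the product of the non-zero elementary divisors divides the chosen minor.
If $k\notin J_\fq$, then $(D_k)_\fq=0$.
The functor $L_0$ kills torsion modules, and the other $L_k$ kill free modules.
Finally, let $Y=R_\fq/(\pi^n)$.
For $i<n$ we have $Y[\pi^i]=\pi Y[\pi^{i+1}]$, and for $i>n$ we have $Y[\pi^i]=Y[\pi^{i-1}]$.
So $F_{(\pi,i)}(Y)=0$ for $i\neq n$, while $F_{(\pi,n)}(Y)=Y/\pi Y$.
\end{proof}

Consider the computable $R$-linear map
\[
\Phi_{M,N}\colon \Hom_R(M,N)\longrightarrow\bigoplus_{j\in J}\Hom_R\big(L_j(N),L_j(M)\big),\qquad f\longmapsto\big(L_j(f)\big)_{j\in J}.
\]
The next two lemmas control its cokernel and its kernel.

\begin{lemma}\label{lem:coker}
The cokernel of $\Phi_{M,N}$ is finite.
\end{lemma}
\begin{proof}
It suffices to prove surjectivity at each small prime $\fq$.
Write $M_\fq=\bigoplus C_j^{m_j}$ and $N_\fq=\bigoplus C_j^{n_j}$.
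By Lemma~\ref{lem:local}, an element of the localized target is a tuple of matrices over the rings $(D_j)_\fq$, for $j\in J_\fq$.
Lift their entries to $R_\fq$.
The transposed matrices define maps $C_j^{m_j}\to C_j^{n_j}$, whose direct sum is a preimage.
\end{proof}

\begin{lemma}\label{lem:nil}
Let $h\in\End_R(N)$ satisfy $L_j(h)=0$ for all $j\in J$.
Let $\fm$ be a maximal ideal with $\Ext_R^2(N,R)_\fm=0$.
Then $h$ is nilpotent on $N_\fm$.
\end{lemma}
\begin{proof}
First let $\fq$ be a small prime, and let $T$ be the torsion submodule of $N_\fq$, which has finite length.
As $L_0(h)=0$, every linear form on $N_\fq$ vanishes on $h(N_\fq)$, so $h(N_\fq)\subseteq T$.
By Fitting's lemma, $T=T'\oplus T''$ with $h$ nilpotent on $T'$ and bijective on $T''$.
For $j\ne0$, the module $L_j(T'')$ is a summand of $L_j(T)=L_j(N_\fq)$ on which $L_j(h)$ is both bijective and zero.
So $L_j(T'')=0$ for all $j\neq0$.
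Being a summand of $T$, the module $T''$ is a direct sum of modules $C_j$ with $j\in J_\fq\setminus\{0\}$.
Lemma~\ref{lem:local} now gives $T''=0$.
Hence $h$ is nilpotent on $N_\fq$.

The ideal $\fm$ is not an associated prime of $N$.
Otherwise $R/\fm$ would embed in $N$, and, since $\Ext^3_R$ vanishes, $\Ext^2_R(N,R)$ would map onto $\Ext^2_R(R/\fm,R)\cong R/\fm$.
So $N_\fm$ has only small associated primes.
It embeds in the finite product of its localizations at these primes, and the claim follows.
\end{proof}

\subsection{Admissible homomorphisms}

The module $\Ext^2_R(M\oplus N,R)$ vanishes at the small primes, so it is finite.
By Lemma~\ref{lem:coker}, the computable ideal
\begin{equation}\label{eq:a}
\fa=\Ann\Big(\coker\Phi_{M,N}\ \oplus\ \coker\Phi_{N,M}\ \oplus\ \Ext^2_R(M\oplus N,R)\Big)
\end{equation}
has finite index in $R$.

\begin{defn}
A homomorphism $f\colon M\to N$ is \emph{admissible} if $f(M)+\fa N=N$ and all the maps $L_j(f)$ are bijective.
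Admissible homomorphisms $N\to M$ are defined symmetrically.
\end{defn}

\begin{prop}\label{prop:adm}
The modules $M$ and $N$ are isomorphic if and only if there are admissible homomorphisms $M\to N$ and $N\to M$.
\end{prop}
\begin{proof}
Isomorphisms are admissible.
Conversely, we show that an admissible $f\colon M\to N$ is surjective at every maximal ideal $\fm$.
If $\fa\subseteq\fm$, this is Nakayama's lemma.
Otherwise choose $c\in\fa\setminus\fm$.
Since $c$ kills $\coker\Phi_{N,M}$, there is a homomorphism $g\colon N\to M$ with $L_j(g)=c\,L_j(f)^{-1}$ for all $j$.
The endomorphism $h=fg-c$ of $N$ then has $L_j(h)=0$ for all $j$.
Since $c$ also kills $\Ext^2_R(N,R)$, Lemma~\ref{lem:nil} shows that $h$ is nilpotent on $N_\fm$.
So $fg=c+h$ is invertible on $N_\fm$, and $f$ is surjective at $\fm$.

Thus we obtain surjections in both directions.
Their composite is a surjective endomorphism of the Noetherian module $M$, so it is injective.
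Hence $f$ is an isomorphism.
\end{proof}

\subsection{Isomorphisms of layers in a congruence class}

\begin{lemma}\label{lem:lift}
Let $D$ be $R$ or one of the rings $D_\pi$, let $L,L'$ be finitely generated projective $D$-modules, and let $\fb\subseteq R$ be an ideal of finite index.
Given $\theta\in\Hom_D(L',L)$, one can decide whether $\theta+\fb\Hom_D(L',L)$ contains an isomorphism.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:dedekind} to decide whether $L\cong L'$.
If not, the answer is no.
If so, find an isomorphism by enumeration, and use it to identify $L'$ with $L$.
We may assume that $L$ has rank $n\ge1$.
We claim that the answer is yes if and only if $\det\theta$ is congruent modulo $\fb D$ to a unit of $D$.
This is decidable, because $D/\fb D$ is finite and we know generators of $D^\times$.

The condition is clearly necessary.
For the converse, write $L=\Lambda_1\oplus\dots\oplus\Lambda_n$ with each $\Lambda_i$ projective of rank one.
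After composing $\theta$ with an automorphism that multiplies $\Lambda_1$ by a unit, we may assume that $\det\theta\equiv1$.
Each $\Lambda_i/\fb\Lambda_i$ is free of rank one over the finite ring $D/\fb D$.
In the resulting basis, the reduction of $\theta$ lies in $\mathrm{SL}_n(D/\fb D)$.
This group is generated by elementary matrices, since $D/\fb D$ is a finite product of local rings.
An elementary matrix has the form $1+\bar\eta$, where $\bar\eta\colon\Lambda_i/\fb\Lambda_i\to\Lambda_k/\fb\Lambda_k$ and $i\ne k$.
By projectivity, $\bar\eta$ lifts to $\eta\colon\Lambda_i\to\Lambda_k$, and $1+\eta$ is an automorphism of $L$.
So some automorphism of $L$ agrees with $\theta$ on $L/\fb L$.
As $L$ is projective, their difference lies in $\fb\End_D(L)$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
By Proposition~\ref{prop:adm} and symmetry, it suffices to decide whether an admissible homomorphism $M\to N$ exists.
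Write $\Phi=\Phi_{M,N}$, $E=\Hom_R(M,N)$, $P_j=\Hom_R(L_j(N),L_j(M))$ and $P=\bigoplus_jP_j$.
List representatives of the finite module $E/\fa^2E$.
We claim that an admissible homomorphism exists if and only if some representative $f_0$ satisfies
\begin{enumerate}[(a)]
\item $f_0(M)+\fa N=N$, and
\item for every $j\in J$, the class $L_j(f_0)+\fa^2P_j$ contains an isomorphism.
\end{enumerate}
Both conditions are decidable, the second by Lemma~\ref{lem:lift}.

The representative of an admissible homomorphism satisfies (a) and (b).
Conversely, let $f_0$ satisfy them, and let $\theta\in P$ be a tuple of isomorphisms given by (b).
By~\eqref{eq:a} we have $\fa P\subseteq\Phi(E)$, so
\[
\theta-\Phi(f_0)\in\fa^2P\subseteq\Phi(\fa E).
\]
Thus $\theta=\Phi(f_0+f_1)$ for some $f_1\in\fa E$.
Since $f_1(M)\subseteq\fa N$, the homomorphism $f_0+f_1$ still satisfies (a), and it is admissible.
\end{proof}

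\begin{rmk}\label{rmk:rank}
Lemma~\ref{lem:coker} is where we need the quotient group to be cyclic.
Over $\Z[X^{\pm1},Y^{\pm1}]$, let $M$ be the ring itself and let $N$ be the ideal $(X-1,Y-1)$.
Then $\Phi_{M,N}$ is the inclusion of $N$ in the ring, and its cokernel $\Z$ is infinite.
Moreover, the rings $D_\pi$ now have dimension two, and Lemma~\ref{lem:dedekind} is no longer available for them.
\end{rmk}

\section{Deciding Monomial Generation}\label{sec:mg}

Let $(S,\mO,U,I)$ be an instance, and let $a_1,\dots,a_k$ generate $I$ over $\mO$.
A \emph{solution} is an element $u\in U$ with $I=u\mO$.
We describe a step that either answers the question or replaces the instance by an equivalent one.
We then show that the step cannot be repeated forever.

\subsection{Normalization and restriction}

If a solution exists, then $I\subseteq\mO[U]$ and $I\cdot\mO[U]=\mO[U]$.
To \emph{normalize} an instance, we test these two conditions, answer no if either fails, and otherwise replace $S$ by $\mO[U]$.
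We keep all instances normalized, so that
\begin{equation}\label{eq:norm}
S=\mO[U]\qquad\text{and}\qquad IS=S .
\end{equation}

Suppose we know that every solution lies in a coset $u_0U'$ of a subgroup $U'\le U$, where $u_0\in U$.
To \emph{restrict} to this coset, we replace $(U,I)$ by $(U',u_0^{-1}I)$ and normalize.
This preserves the answer, leaves $\mO$ unchanged, and replaces $S$ by its subring $\mO[U']$.

If $S=0$, the answer is yes.
Otherwise we use Lemma~\ref{lem:int} to decide whether $S$ is a finitely generated $\mO$-module.
If it is, we compute the \emph{conductor}
\[
\fc=\Ann_\mO(S/\mO)=\{o\in\mO\mid oS\subseteq\mO\},
\]
which is an ideal of both $\mO$ and $S$.
There are three cases.

\subsection{Case (i): $S$ is not finite over $\mO$}

Lemma~\ref{lem:int} provides a valuation $\nu$ that is non-negative on $\mO$ and restricts to a non-zero homomorphism $U\to\Z$.
If $u$ is a solution, then $a_i\in u\mO$ for all $i$, and $u\in\sum_i\mO a_i$.
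Hence
\begin{equation}\label{eq:val}
\nu(u)=\min_i\nu(a_i).
\end{equation}
This is a linear equation in the exponents of $u$.
If no element of $U$ satisfies it, we answer no.
Otherwise the elements satisfying it form a computable coset of $U'=\ker(\nu|_U)$, and we restrict to that coset.
The torsion-free rank of $U$ decreases.

\subsection{Case (ii): $S$ is finite over $\mO$ and $\fc\ne0$}

For every $u\in U$ we have $\fc=u\fc\subseteq u\mO$.
So if $\fc\not\subseteq I$, we answer no.
Otherwise both $I$ and $u\mO$ contain $\fc$, and they are equal if and only if their images in $S/\fc$ are equal.
We pass to the instance formed by $S/\fc$, $\mO/\fc$ and the images of $U$ and $I$.
It still satisfies~\eqref{eq:norm}, and $\mO$ has been replaced by a proper quotient.

\subsection{Case (iii): $S$ is finite over $\mO$ and $\fc=0$}

We work in the finitely generated ring $S\otimes_\mO S$, whose presentation is read off from those of $S$ and $\mO$.
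Consider the group homomorphism
\[
\chi\colon U\longrightarrow(S\otimes_\mO S)^\times,\qquad \chi(u)=u^{-1}\otimes u .
\]
By~\eqref{eq:norm} we can find $s_1,\dots,s_k\in S$ with $\sum s_ia_i=1$.
Put $\omega=\sum_is_i\otimes a_i$.

\begin{lemma}\label{lem:omega}
Every solution $u$ satisfies $\chi(u)=\omega$.
\end{lemma}
\begin{proof}
Write $a_i=uo_i$ with $o_i\in\mO$.
Then $\sum s_io_i=u^{-1}$, and $\omega=\sum_i s_io_i\otimes u=u^{-1}\otimes u$.
\end{proof}

By Noskov's Lemma we can decide whether $\omega\in\chi(U)$.
If not, we answer no.
Otherwise $\chi^{-1}(\omega)$ is a computable coset of $U'=\ker\chi$, and we restrict to it.
The next lemma shows that this makes progress.

\begin{lemma}\label{lem:drop}
Put $S'=\mO[U']$.
For every minimal prime $\fp$ of $\mO$, the $\mO_\fp$-module $S'_\fp$ has smaller length than $S_\fp$.
\end{lemma}
\begin{proof}
The ring $\mO_\fp$ is Artinian and $S$ is finite over $\mO$, so both lengths are finite.
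Suppose that $S'_\fp=S_\fp$.
The elements $s\in S$ with $s\otimes1=1\otimes s$ form a subring that contains $\mO$ and $U'$, and hence $S'$.
Let $\kappa$ be the residue field of $\mO_\fp$, and let $B=S_\fp/\fp S_\fp$.
It follows that $b\otimes1=1\otimes b$ in $B\otimes_\kappa B$ for every $b\in B$.
This fails if $b$ and $1$ are linearly independent over $\kappa$, so $B=\kappa\cdot1$.
By Nakayama's lemma, $S_\fp=\mO_\fp$.
But $S/\mO$ is a finitely generated $\mO$-module with annihilator $\fc=0$, so it is non-zero at every prime.
This is a contradiction.
\end{proof}

\subsection{Termination}

\begin{proof}[Proof of Theorem~\ref{thm:mg}]
Each step either gives the correct answer or produces an equivalent instance.
Once $S$ is finite over $\mO$, it remains so, because we only pass to intermediate rings and to quotients.
So Case~(i) occurs only at the beginning, and at most as many times as the rank of $U$.
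Case~(ii) replaces the Noetherian ring $\mO$ by a proper quotient, and the other cases leave $\mO$ unchanged.
It therefore occurs only finitely often.
After the last occurrence of Cases~(i) and~(ii), the ring $\mO$ is fixed, and Lemma~\ref{lem:drop} bounds the number of remaining steps.
\end{proof}

This completes the proofs of Theorems~\ref{thm:iso} and~\ref{thm:conj}.

\begin{rmk}
It matters that Theorem~\ref{thm:conj} asks for equality of subgroups.
Let $T\in\mathrm{GL}_d(\Z)$ and $x\in\Z^d$.
In $\Z^d\rtimes_T\Z$, some conjugate of $\langle x\rangle$ is \emph{contained} in $\{0\}\times\Z^{d-1}$ if and only if the first coordinate of $T^zx$ vanishes for some $z\in\Z$.
This is the two-sided Skolem problem for such recurrences, to which our method does not apply.
\end{rmk}

\appendix

\section{Omitted proof}\label{app:proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
We run two searches in parallel.
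The first looks for monic equations over $\mO$ for the generators of $U$ and their inverses.
It succeeds exactly when $\mO[U]$ is a finitely generated $\mO$-module, and the equations then provide module generators.

The second enumerates global fields $\K$, discrete valuations $v$ of $\K$ and homomorphisms $\phi\colon S\to\K$.
It stops when $v\circ\phi$ is non-negative on the ring generators of $\mO$ and non-zero on some generator of $U$.
In that event some element of $U$ has negative value, so it is not integral over $\mO$.
It remains to show that the second search succeeds if some $u\in U$ is not integral over $\mO$.

An element that is integral modulo every minimal prime of $S$ is integral: multiply the equations and take a power.
We may therefore pass to a quotient and assume that $S$ is a domain.
Some valuation ring $\mathcal V$ of its fraction field contains $\mO$ but not $u$.
For each non-zero ring generator $s$ of $S$, choose one of $s,s^{-1}$ that lies in $\mathcal V$.
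Let $C\subseteq\mathcal V$ be the ring generated by these elements, by $\mO$ and by $u^{-1}$.
Then $C$ is finitely generated, and $u^{-1}$ lies in a maximal ideal $\fm$ of $C$.
Moreover, $S\subseteq C[1/f]$ for some non-zero $f\in u^{-1}C$.

Let $\fr$ be maximal among the primes of $C$ that are contained in $\fm$ and do not contain $f$.
Then $\fr\ne\fm$, and every non-zero prime of the local domain $(C/\fr)_\fm$ contains $f$.
So this local domain has only finitely many primes of height one.
A Noetherian local domain of dimension at least two has infinitely many, so its dimension is one.
In a finitely generated domain all maximal ideals have the same height.
Hence $C/\fr$ has dimension one, and its fraction field $\K$ is a global field.

Choose a valuation $v$ of $\K$ whose ring dominates $(C/\fr)_\fm$.
Like every non-trivial valuation of a global field, it is discrete.
Let $\phi$ be the composite $S\subseteq C[1/f]\to\K$.
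Then $v\circ\phi$ is non-negative on $\mO$ and positive on $u^{-1}$.
\end{proof}

\section{Summary of algorithms}\label{app:alg}

\paragraph{Algorithm 1: Module Isomorphism.}
The input consists of presentations of two $R$-modules $M$ and $N$.
\begin{enumerate}[1.]
\item Compute $J$, the layers of $M$ and $N$, and the ideal $\fa$ of~\eqref{eq:a}.
\item For each representative $f_0$ of $\Hom_R(M,N)/\fa^2\Hom_R(M,N)$, test whether $f_0(M)+\fa N=N$.
Test also, by Lemma~\ref{lem:lift}, whether every $L_j(f_0)$ is congruent to an isomorphism modulo $\fa^2$.
If no representative passes both tests, return \textbf{False}.
\item Repeat step 2 with $M$ and $N$ exchanged.
\item Return \textbf{True}.
\end{enumerate}

\paragraph{Algorithm 2: Monomial Generation.}
The input is $(S,\mO,U,I)$.
Repeat the following steps.
\begin{enumerate}[1.]
\item Normalize the instance, returning \textbf{False} if this fails.
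If $S=0$, return \textbf{True}.
\item If $S$ is not finite over $\mO$, find $\nu$ by Lemma~\ref{lem:int}.
Return \textbf{False} if no element of $U$ satisfies~\eqref{eq:val}.
Otherwise restrict to the coset defined by~\eqref{eq:val} and go to step 1.
\item Compute the conductor $\fc$.
If $\fc\not\subseteq I$, return \textbf{False}.
If $\fc\ne0$, pass to the quotient by $\fc$ and go to step 1.
\item Compute $\omega\in S\otimes_\mO S$.
Return \textbf{False} if $\omega\notin\chi(U)$.
Otherwise restrict to $\chi^{-1}(\omega)$ and go to step 1.
\end{enumerate}

\end{document}
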